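\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\cc}{\mathsf c}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Po}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\bmu}{{\bar\mu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\PV}{P.V.}

\begin{document}
\title[Free boundaries for a singular fractional equation]{Boundary expansions and free boundaries for a fractional equation with singular nonlinearity}
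\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\fl u=u^{-\delta}$ in $\{u>0\}\subset\R^N$, for all $0<s<1$ and all $\delta>1$ compatible with finite energy. Let $\ga=2s/(1+\delta)$ and let $d$ be the distance to the boundary. In a fixed $C^{1,1}$ domain we show that $u=Ad^\ga+\mathcal N d^{2s-\ga}+o(d^{2s-\ga})$, where $A$ is explicit and $\mathcal N$ is a continuous function on the boundary.

We then let the energy choose the domain. This gives a free boundary problem with boundary condition $\mathcal N=0$. We prove that minimizers have optimal regularity and that their free boundaries are $C^{1,\alpha}$ outside a closed set of dimension at most $N-3$. For $s<1/2$ and large $\delta$, we bound the singular set in terms of nonlocal minimal cones. In particular, it is empty up to dimension $7$ when $s$ is close to $1/2$.
\end{abstract}
\maketitle

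\section{Introduction}
Let $N\ge2$ and $0<s<1$. We start from the problem
\[
(P)\qquad \fl u=u^{-\delta}+g,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
\]
where $g$ is bounded and
\[
\fl u(x)=\PV\int_{\R^N}(u(x)-u(y))K(x-y)\,dy,\qquad K(z)=c_{N,s}|z|^{-N-2s},
\]
has symbol $|\xi|^{2s}$. Our standing assumption is
\begin{itemize}
\item[{\bf(H)}] $\delta>1$ and $\delta(2s-1)<2s+1$; equivalently, $\ga:=\frac{2s}{1+\delta}$ satisfies $s-\frac12<\ga<s$.
\end{itemize}

The local version of $(P)$ goes back to \cite{CRT}, and its regularity was studied in \cite{GL}. Fractional solutions were constructed in \cite{BBMP}. Adimurthi, Giacomoni and Santra \cite{AGS} proved that for $\delta>1$ the solution is comparable to $d^\ga$, where $d=\dist(\cdot,\R^N\setminus\Omega)$, that it lies in $C^\ga(\R^N)$, and that it has finite energy exactly under {\bf(H)}. See \cite{AGW} for the fractional $p$-Laplacian, and \cite{GZ} for the classification of solutions in a half-space. These results do not say what replaces the normal derivative for $(P)$. The first term at the boundary cannot play this role, because it turns out to be the same for all $\Omega$ and $g$. We identify the next term, and then solve the free boundary problem in which that term vanishes.

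For a bounded open set $D$ and $u\ge0$, put
\[
J_D(u)=\E_D(u)+\int_DW(u),\qquad \E_D(u)=\frac14\iint_{\R^{2N}\setminus(D^c)^2}(u(x)-u(y))^2K(x-y)\,dx\,dy,
\]
where $W(t)=t^{1-\delta}/(\delta-1)$ for $t>0$ and $W(0)=0$.

\begin{defi}
A function $u\ge0$ is a \emph{minimizer} in an open set $\Omega$ if, for every bounded open $D\Subset\Omega$, $J_D(u)$ is finite and $J_D(u)\le J_D(v)$ for all $v\ge0$ equal to $u$ outside $D$. Its \emph{free boundary} is $F(u)=\Omega\cap\partial\{u>0\}$.
\end{defi}

For $s=1$ this is the Alt--Phillips problem with negative powers. Its regularity theory is due to De Silva and Savin \cite{DS1}, who also related it to minimal surfaces \cite{DS1,DS2}; see \cite{CT} for higher regularity. For $s<1$, the potential $\mathbf 1_{\{u>0\}}$ was treated in \cite{CRSi,DSS,RW}, and optimal regularity for positive powers in \cite{Yang}. We know of no earlier result for negative powers. Formally, the family $J_D$ joins the nonlocal one-phase problem ($\delta\to1$) to the fractional perimeter of \cite{CRSa} ($s<1/2$, $\delta\to\infty$).

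For $-1<\lambda<2s$ and $t>0$ one has (see for instance \cite{JM})
\begin{equation}\label{c}
\fl t_+^\lambda=\cc(\lambda)t^{\lambda-2s},\qquad \cc(\lambda)=\pi^{-1}\Gamma(1+\lambda)\Gamma(2s-\lambda)\sin\pi(s-\lambda).
\end{equation}
Set $A=\cc(\ga)^{-1/(1+\delta)}$ and $U(t)=At_+^\ga$. For $|\omega|=1$, the \emph{half-space solution} $U(x\cdot\omega)$ satisfies $\fl u=u^{-\delta}$ where it is positive. Our first result is the following.

\begin{theo}\label{T1}
Let $\Omega$ be a bounded $C^{1,1}$ domain and let $u\in C(\R^N)\cap C^2(\Omega)$ solve $(P)$. Then $(u-Ad^\ga)/d^{2s-\ga}$ extends continuously to $\overline\Omega$. If $\Omega$ is convex and $g\le0$, its boundary trace $\mathcal N$ is everywhere negative.
\end{theo}

\begin{rema}
The exponent $2s-\ga$ is therefore optimal. After division by $\lambda^{1/(1+\delta)}$, the theorem applies to all the bounded solutions of $\fl u=\lambda(u^{-\delta}+f(u))$ considered in \cite{AGS}.
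\end{rema}

\begin{defi}
A \emph{blow-up} of a minimizer $u$ at $x_0\in F(u)$ is a locally uniform limit of $r_k^{-\ga}u(x_0+r_kx)$ with $r_k\to0$. We write $x_0\in\Reg(u)$ if some blow-up is a half-space solution, and $\Sing(u)=F(u)\setminus\Reg(u)$.
\end{defi}

Our main result holds in the whole range {\bf(H)}.

\begin{theo}\label{T2}
Let $u$ be a minimizer in $\Omega$.
\begin{itemize}
\item[i)] $u\in C^\ga_{\rm loc}(\Omega)$, and $\fl u=u^{-\delta}$ in $\Omega\cap\{u>0\}$. At each $x_0\in F(u)$, $\sup_{B_r(x_0)}u$ is comparable to $r^\ga$ for small $r$.
\item[ii)] $\Reg(u)$ is open and dense in $F(u)$. For every $\alpha<2s-2\ga$, near a point of $\Reg(u)$ the set $\{u>0\}$ is a $C^{1,\alpha}$ domain and $u=Ad^\ga(1+O(d^\alpha))$, where $d=\dist(\cdot,\{u=0\})$.
\item[iii)] $\Sing(u)$ is empty if $N=2$, discrete if $N=3$, and of Hausdorff dimension at most $N-3$ if $N>3$.
\end{itemize}
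\end{theo}

If $s<1/2$, every $\delta>1$ satisfies {\bf(H)}. Up to a constant factor, $\E_D(\mathbf 1_E)$ is then the $2s$-perimeter of $E$ in $D$.

\begin{theo}\label{T3}
Let $s<1/2$ and $n\ge2$. Assume that in dimensions at most $n$, half-spaces are the only nontrivial cones that locally minimize the $2s$-perimeter. There is $\delta_0(n,s)$ such that, for $\delta\ge\delta_0$ and every minimizer $u$, the set $\Sing(u)$ is empty if $N\le n$, discrete if $N=n+1$, and of dimension at most $N-n-1$ if $N>n+1$.
\end{theo}

Caffarelli and Valdinoci \cite{CV} proved that this hypothesis holds with $n=7$ when $s$ is close to $1/2$. Hence:

\begin{coro}
There is $s_0<1/2$ such that, for $s_0<s<1/2$, $\delta\ge\delta_0(s)$ and $N\le7$, the whole free boundary of every minimizer is of class $C^{1,\alpha}$.
\end{coro}

We do not address smoothness beyond $C^{1,\alpha}$, nor the sharpness of the bound $N-3$.

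The overall plan follows \cite{DS1}. So does the idea of expressing the free boundary condition through the second term of the expansion and verifying it by a calibration. Two points need new arguments. First, the nonlocal calibration, which is of the type studied in \cite{CEF}, is the difference of two divergent quantities at the free boundary. We truncate the kernel and evaluate the divergent part exactly. Second, the linearized equation is both nonlocal and degenerate. We use its conformal invariance to show that its Poisson kernel is the kernel of \cite{CS} for $(-\Delta)^{\sigma/2}$ in $\R^{N-1}$, where
\[
\sigma=1+2s-2\ga\in(1,2).
\]
As $\delta\to\infty$, this order tends to $1+2s$, the order of the linearized nonlocal mean curvature.

Section~\ref{S2} contains the proof of Theorem~\ref{T1}. Section~\ref{S3} gives the basic properties of minimizers, and Section~\ref{S4} treats flat free boundaries. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S5} and~\ref{S6}. Two computations are postponed to the appendix.

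We write $x=(x',x_N)$, $\Hp=\{x_N>0\}$, $B_r^+=B_r\cap\Hp$ and $\|v\|_*=\int|v|(1+|x|)^{-N-2s}dx$. Standard interior estimates for $\fl$, as in \cite{FR}, are used freely.

\section{Boundary expansion for Problem $(P)$}\label{S2}
Put $\nu=2s-\ga$. By {\bf(H)} we can fix $\mu,\bmu$ with
\[
\nu<\mu<\bmu<\min\{2s,\ 1+\ga,\ \nu+(s-\ga)/2\}.
\]
The function $\cc$ is symmetric about $s-\frac12$ by \eqref{c}, and strictly concave by its definition as an integral. Moreover,
\[
\kappa:=\delta\cc(\ga)=-\cc(\ga-1)=-\cc(\nu),\qquad \kappa_0:=-\cc(\mu)-\kappa>0 .
\]
Our barriers are built from $f_b(t)=A(t_+^\ga+bt_+^\mu)$. When $t>0$ and $\delta|b|t^{\mu-\ga}\le1/2$, Taylor's formula gives
\begin{equation}\label{fb}
\fl f_b-f_b^{-\delta}=-Ab\,t^{\mu-2s}\big(\kappa_0+O(\delta^2|b|t^{\mu-\ga})\big).
\end{equation}
Let $\ell$ be affine with $|\nabla\ell|=1$, let $B$ be a ball of radius $R$, and let $t,h,\lambda>0$. Integration along lines parallel to $\nabla\ell$ yields
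\begin{equation}\label{slab}
\int_{B\cap\{|\ell|\le t\}}\big[(\ell+h)_+^\lambda-(\ell-h)_+^\lambda\big]\le ChR^{N-1}(t+h)^\lambda .
\end{equation}
The next lemma, in the spirit of \cite{RS}, controls curvature. Its proof is in the appendix.

\begin{lemm}\label{geo}
Let $\ga\le\lambda<2s$ and $0<t\le r\le1$. Let $\rho$ be $1$-Lipschitz and $\ell$ affine with $|\nabla\ell|=1$. Suppose that $\rho(x)=\ell(x)=t$ and $|\rho(y)-\ell(y)|\le\e|y-x|^2$ in $B_r(x)$. Then
\[
\int_{B_r(x)}|\rho_+^\lambda-\ell_+^\lambda|\,K(x-y)\,dy\le C\e\, t^{\bmu-2s}.
\]
If $s<1/2$, the integral is also at most $C(N,s)\,\e\, r^{1-2s}$.
\end{lemm}

The lemma applies to the signed distance to a sphere whose centre is at distance at least $1/(2\e)$ from $x$, with $\ell$ its tangent function at $x$. By the interior and exterior ball conditions, it also applies to a bounded $C^{1,1}$ domain. Near the boundary of such a domain we thus have
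\begin{equation}\label{dl}
\fl d^\lambda=\cc(\lambda)d^{\lambda-2s}+O(d^{\bmu-2s}).
\end{equation}
We need a Hopf lemma for the linearized equation. For critical potentials of this kind, the boundary decay of positive solutions was found in \cite{CKSV}.

\begin{lemm}\label{hopf}
Let $\rho=1-|x|$. There is $c>0$ with the following property. Let $w\in C(\overline{B_1})\cap C^2(B_1)$ satisfy $\|w\|_*<\infty$, $w\ge0$ in $B_2$, $\|w_-\|_*\le c$, $\int_{B_1}w\ge1$, and
\[
\fl w+Vw\ge-c\rho^{\bmu-2s}\ \text{ in }B_1,\qquad 0\le V\le\kappa\rho^{-2s}+\rho^{\bmu-\nu-2s}.
\]
Then $w\ge c\rho^\nu$ in $B_1$.
\end{lemm}

\begin{proof}
Let $h$ be smooth and positive in $B_1$, and equal to $\rho_+^\nu+\rho_+^\mu$ outside $B_{1/2}$. By \eqref{dl}, in $B_1$,
\[
\fl h+Vh\le-\kappa_0\rho^{\mu-2s}+C\rho^{\bmu-2s}\le C_1-\rho^{\bmu-2s}.
\]
Suppose that $z=w-c'h$ has a negative minimum over $\overline{B_1}$, at $x$. Then $x\in B_1$ and $z\ge z(x)$ in $B_2$. Hence $\fl z(x)\le-c_2\int_{B_1}z+C\|w_-\|_*$ with $c_2=K(2e_N)$. At $x$ we obtain
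\[
-c\rho^{\bmu-2s}\le c'(C_1-\rho^{\bmu-2s})-c_2(1-Cc')+Cc .
\]
This is false if $c'$, and then $c\le c'$, are small. So $w\ge c'h$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T1}.}
Let $w=u-Ad^\ga$. By \eqref{dl}, in a boundary strip $\{0<d<d_0\}$,
\[
\fl w+Vw=O(d^{\bmu-2s}),\qquad V=\frac{(Ad^\ga)^{-\delta}-u^{-\delta}}{u-Ad^\ga}>0,
\]
with $V$ extended by continuity where $w=0$. Take $\lambda=(s+\ga)/2$. Then $\fl d^\lambda\ge cd^{\lambda-2s}$ if $d_0$ is small. For large $L$, the functions $\pm w-Ld^\lambda$ are nonpositive outside the strip and cannot have a positive maximum in it. Thus $|w|\le Cd^\lambda$, and so $V=\kappa d^{-2s}(1+O(d^{\bmu-\nu}))$.

Next let $H=d^\nu-\e_0d^\mu$, with $\e_0>0$ so small that $H\ge d^\nu/2$. We have $\fl H+VH=\e_0\kappa_0d^{\mu-2s}+O(d^{\bmu-2s})$. The same comparison, in a thinner strip, gives
\begin{equation}\label{w}
|w|\le Cd^\nu,\qquad\text{and hence}\qquad \fl w+\kappa d^{-2s}w=O(d^{\bmu-2s}).
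\end{equation}

Fix $x_0\in\partial\Omega$. Let $m_-$ and $m_+$ be the lower and upper limits of $w/d^\nu$ at $x_0$, and suppose that $m_-<m_+$. Denote the inner normal by $\mathbf n$. After possibly replacing $w$ by $-w$, there is a sequence $r\to0$ such that $w/d^\nu\ge(m_-+m_+)/2$ on at least half of $B_{r/2}(x_0+r\mathbf n(x_0))$. For $\eta>0$, the function $z=w-(m_--\eta)d^\nu$ is nonnegative near $x_0$ and also satisfies \eqref{w}.

If $x_1\in\partial\Omega$ is close enough to $x_0$, the interior ball $B_r(x_1+r\mathbf n(x_1))$ contains the previous ball. Rescale it to $B_1$, and divide $z$ by a small multiple of $(m_+-m_-)r^\nu$. The right-hand side becomes $O(r^{\bmu-\nu}\rho^{\bmu-2s})$, and the negative part has norm $\|\cdot\|_*$ of order $r^{2s-\nu}$. So Lemma~\ref{hopf} applies for small $r$. It gives $z\ge c(m_+-m_-)d^\nu$ along the normal at $x_1$, with $c$ independent of $\eta$. These normals cover a neighbourhood of $x_0$ in $\Omega$. Thus $\eta\ge c(m_+-m_-)$, which is absurd for small $\eta$. Hence $w/d^\nu$ has a limit at every boundary point.

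Finally, let $\Omega$ be convex, $g\le0$ and $\ell(x)=(x-x_0)\cdot\mathbf n(x_0)$. By the maximum principle, $v=U(\ell)-u$ is positive in $\Omega$, and it is nonnegative outside. It satisfies $\fl v+\delta u^{-\delta-1}v\ge0$, where $\delta u^{-\delta-1}=\kappa d^{-2s}(1+O(d^{\nu-\ga}))$. Lemma~\ref{hopf}, in a small interior ball at $x_0$, gives $\mathcal N(x_0)<0$.\qed

\section{Minimizers and their free boundary condition}\label{S3}
Write $\D u=u(x)-u(y)$, $\langle u,v\rangle=\frac12\iint\D u\,\D v\,K$ and $\|v\|^2=\langle v,v\rangle$. If $\varphi\in H^s(\R^N)$ vanishes outside $D$, then
\[
\E_D(u+\varphi)=\E_D(u)+\langle u,\varphi\rangle+\tfrac12\|\varphi\|^2 .
\]
For a bounded open set $E$, let $d_E=\dist(\cdot,E^c)$ and $b_E=d_E^\ga$. For $x\in E$ we have $|\D b_E|\le C\min\{d_E(x)^{\ga-1}|x-y|,|x-y|^\ga\}$. Therefore
\begin{equation}\label{bump}
\|b_E\|^2+\int_EW(b_E)\le C\int_Ed_E^{2\ga-2s}.
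\end{equation}
By {\bf(H)}, this is finite when $E$ is Lipschitz. In particular, if $D$ is smooth, $u_0\ge0$ and $\E_D(u_0)<\infty$, then $J_D(u_0+b_D)<\infty$. Since $W$ is lower semicontinuous, a minimizer with exterior datum $u_0$ exists. Note also that minimality is preserved by the scaling $u\mapsto r^{-\ga}u(r\,\cdot)$.

\begin{lemm}\label{reg}
If $u$ is a minimizer in $B_4$, then
\[
\|u\|_{C^\ga(B_1)}+\|u\|_{H^s(B_1)}\le C(1+\|u\|_*),\qquad \int_{B_1}W(u)\le C .
\]
In $B_4\cap\{u>0\}$, $u$ is smooth and $\fl u=u^{-\delta}$. If $u>0$ in $B_r(x)\subset B_4$, then
\begin{equation}\label{nd}
u(x)\ge c(N,s)^{1/(1+\delta)}r^\ga .
\end{equation}
\end{lemm}

\begin{proof}
Let $h\ge0$ be the $s$-harmonic replacement of $u$ in $B=B_r(x_0)$. Compare $u$ with $h+b_B$. Since $W(h+b_B)\le W(b_B)$ in $B$, \eqref{bump} gives
\[
\tfrac12\|u-h\|^2+\int_BW(u)\le Cr^{N+2\ga-2s}.
\]
With $B=B_3$, this yields the bounds in $H^s$ and on $W(u)$. By Poincar\'e's inequality it also yields $\int|u-h|\le Cr^{N+\ga}$. Set
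\[
O_v(r)=\inf_{a\in\R}\ r^{2s}\int\frac{|v-a|}{(r+|x-x_0|)^{N+2s}}\,dx .
\]
The interior gradient estimate for $h$ implies $O_h(\theta r)\le C\theta^sO_h(r)$ for $\theta<1/2$. Hence $O_u(\theta r)\le C\theta^sO_u(r)+C_\theta r^\ga$. As $\ga<s$, we may fix $\theta$ with $C\theta^s\le\theta^\ga/2$. Iteration gives $O_u(r)\le C(1+\|u\|_*)r^\ga$ for $x_0\in B_2$ and $r\le1$, and Campanato's criterion gives the H\"older bound.

The equation now holds weakly in the open set $\{u>0\}$, so $u$ is smooth there. For \eqref{nd}, fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$. At a positive maximum of $ar^\ga\chi((\cdot-x)/r)-u$ we would have $(ar^\ga)^{-\delta}<u^{-\delta}\le C(N,s)ar^{\ga-2s}$. This is impossible if $C(N,s)a^{1+\delta}=1$.
\end{proof}

An \emph{entire minimizer} is a minimizer in $\R^N$ with $u\le C(1+|x|)^\ga$. By Lemma~\ref{reg} and scaling, its $C^\ga(\R^N)$ seminorm is finite. A sequence $u_k$ of minimizers in $B_{R_k}$, $R_k\to\infty$, is \emph{admissible} if
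\[
u_k\le C(1+|x|)^\ga\ \text{ in }B_{R_k},\qquad \int_{|x|>R_k}u_k^2|x|^{-N-2s}dx\to0 .
\]
Blow-up sequences are admissible, because $\ga<s$.

\begin{lemm}\label{comp}
Along a subsequence, an admissible sequence converges locally uniformly to an entire minimizer $u$. For every $r$, $\E_{B_r}(u_k-u)\to0$ and $\int_{B_r}W(u_k)\to\int_{B_r}W(u)$.
\end{lemm}

\begin{proof}
By Lemma~\ref{reg}, we may assume that $w_k=u-u_k\to0$ locally uniformly, weakly in $H^s_{\rm loc}$, and in $L^2((1+|x|)^{-N-2s}dx)$. Let $v=u+\varphi\ge0$, where $\varphi\in H^s$ vanishes outside $B_r$. Let $E=B_{r+h}\setminus\overline{B_r}$, and take $\eta\in C_c^\infty(B_{r+h})$ with $0\le\eta\le1$ and $\eta=1$ in $B_r$. The competitor $u_k+\eta w_k+\varphi+b_E$ equals $v$ in $B_r$ and is at least $b_E$ in $E$. Minimality and weak convergence give
\begin{multline*}
\int_{B_r}W(u_k)+\langle w_k,\eta w_k\rangle-\tfrac12\|\eta w_k\|^2\\
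\le\int_{B_r}W(v)+\int_EW(b_E)+\langle u,\varphi+b_E\rangle+\tfrac12\|\varphi+b_E\|^2+o(1).
\end{multline*}
Put $\bar\eta=(\eta(x)+\eta(y))/2$. Then $\D(\eta w_k)-\bar\eta\,\D w_k\to0$ in $L^2(K\,dx\,dy)$. So the last two terms on the left add up to
\[
\tfrac12\iint(\bar\eta-\bar\eta^2/2)(\D w_k)^2K+o(1)\ge\tfrac12\E_{B_r}(w_k)+o(1).
\]
Let $k\to\infty$ and then $h\to0$. By \eqref{bump},
\[
\limsup_k\Big(\int_{B_r}W(u_k)+\tfrac12\E_{B_r}(w_k)\Big)\le J_{B_r}(v)-\E_{B_r}(u).
\]
Fatou's lemma shows that $u$ is a minimizer. The choice $v=u$ gives the two convergences.
\end{proof}

The following is the weak form of the condition $\mathcal N=0$.

\begin{defi}
Let $u\ge0$ be continuous in $\Omega$, with $\|u\|_*<\infty$. It is a \emph{viscosity solution} if it is smooth and solves $\fl u=u^{-\delta}$ in $\Omega\cap\{u>0\}$, and if the following holds for all $x_0\in F(u)$ and $b>0$. Near $x_0$ one has neither $u\ge f_b(\rho)$ nor $u\le f_{-b}(\rho)$. Here $\rho$ is the signed distance to any sphere through $x_0$, positive inside in the first case and positive outside in the second.
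\end{defi}

Let $L_\eta$ be the operator with truncated kernel $K\mathbf 1_{\{|z|>\eta\}}$. For $f=f_b$, define $\Lambda_\eta f$ by $L_\eta[f(x_N)]=(\Lambda_\eta f)(x_N)$, and set $G_\eta(t)=-\int_0^tf'\Lambda_\eta f$. The next lemma is proved in the appendix.

\begin{lemm}\label{ham}
For $0<t\le1$, $|G_\eta(t)|\le Ct^{2\ga-2s}$ uniformly in $\eta$. As $\eta\to0$, $G_\eta$ converges pointwise on $(0,\infty)$ to a linear combination $G$ of $t^{2\ga-2s}$, $t^{\ga+\mu-2s}$ and $t^{2\mu-2s}$, and $G'=-f'\fl f$.
\end{lemm}

\begin{prop}\label{visc}
Minimizers are viscosity solutions.
\end{prop}

\begin{proof}
Suppose that $0\in F(u)$ and $u\ge f_{2b}(\rho_0)$ near $0$. Let $\rho$ correspond to a smaller tangent ball, and put $f=f_b$. For small $r$, the continuous function $T=f^{-1}(u)-\rho$, with $f^{-1}(0)=0$, vanishes at $0$ and is positive elsewhere in $\overline{B_r}$. So the nonempty open sets $D_t=B_r\cap\{T<t\}$ shrink to $0$ as $t\downarrow0$. For small $t$, let $u_t=\max\{u,f(\rho+t)\}$ in $B_r$ and $u_t=u$ elsewhere. This function differs from $u$ exactly on $D_t$, and it has finite energy by {\bf(H)}.

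Let $x\in D_\theta$, and let $\ell$ be the tangent function of $\rho+\theta$ at $x$. Then $u_\theta(x)=f(\ell(x))$ and $u_\theta\ge f(\rho+\theta)$ in $B_r$. By Lemma~\ref{geo}, uniformly in $\eta$ and in small $\theta$,
\[
L_\eta u_\theta(x)\le(\Lambda_\eta f)(\rho+\theta)+C_0(\rho+\theta)^{\bmu-2s}.
\]
The energy $\E^\eta$ with truncated kernel therefore satisfies
\begin{align*}
\E^\eta_{B_r}(u_t)-\E^\eta_{B_r}(u)&=\int_0^t\!\!\int_{D_\theta}L_\eta u_\theta\,f'(\rho+\theta)\,dx\,d\theta\\
&\le\int_{D_t}\int_{f^{-1}(u)}^{\rho+t}\big(\Lambda_\eta f(p)+C_0p^{\bmu-2s}\big)f'(p)\,dp\,dx .
\end{align*}
Set $G(0)=0$. By Lemma~\ref{ham}, $|G_\eta|\le CW(f)$ on $[0,1]$, and both $W(u)$ and $W(u_t)$ are integrable. We may thus let $\eta\to0$, and we get
\[
J_{B_r}(u_t)-J_{B_r}(u)\le\int_{D_t}\big[Q(\rho+t)-Q(f^{-1}(u))\big],
\]
where
\[
Q(p)=W(f(p))-G(p)+C_0\int_0^pq^{\bmu-2s}f'(q)\,dq .
\]
By \eqref{fb}, $Q'=f'\,(\fl f-f^{-\delta}+C_0p^{\bmu-2s})$ is negative for small $p>0$. It is also $O(p^{\ga+\mu-2s-1})$, which is integrable at $0$ because $\ga+\mu>2s$. On the other hand, $Q(p)=ap^{2\ga-2s}+o(1)$ for some constant $a$. Hence $a=0$, and $Q$ is continuous and strictly decreasing on some interval $[0,p_0]$. So $J_{B_r}(u_t)<J_{B_r}(u)$ for small $t$, a contradiction.

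If $u\le f_{-2b}(\rho_0)$ near $0$, take again a smaller ball, and let $f=f_{-b}$, which is increasing near $0^+$. Now $T=\rho-f^{-1}(u)$ is positive on $\overline{\{u>0\}}\cap\overline{B_r}\setminus\{0\}$. Use $D_t=B_r\cap\{u>0,\ T<t\}$ and $u_t=\min\{u,f(\rho-t)\}$ in $B_r$. The same computation, with $-C_0$ in place of $C_0$ in $Q$, gives
\[
J_{B_r}(u_t)-J_{B_r}(u)\le\int_{D_t}\big[Q((\rho-t)_+)-Q(f^{-1}(u))\big].
\]
This is negative, because $Q$ is now continuous and strictly increasing on $[0,p_0]$.
\end{proof}

\section{Flat free boundaries}\label{S4}
Fix $0<\alpha<2s-2\ga=\sigma-1$ and $M>0$, and let $r_j=2^{-j}$. As in \cite{CRSa}, we keep track of flatness at all previous scales.

\begin{prop}\label{imp}
There is $k_0$ with the following property. Let $u$ be a viscosity solution in $B_1$ with $0\in F(u)$ and $\|u\|_*\le M$, and let $k\ge k_0$. If there are unit vectors $\omega_j$ such that
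\begin{equation}\label{trap}
U(x\cdot\omega_j-r_j^{1+\alpha})\le u\le U(x\cdot\omega_j+r_j^{1+\alpha})\quad\text{in }B_{r_j}
\end{equation}
for $j=0,\dots,k$, then there is also one for $j=k+1$.
\end{prop}

\begin{proof}
Suppose that this fails along a sequence $k\to\infty$. Rotate so that $\omega_k=e_N$, rescale $B_{r_k}$ to $B_1$, and call the result $u_k$. Put $\e=r_k^\alpha$. Since \eqref{trap} implies $|\omega_j-\omega_{j+1}|\le Cr_j^\alpha$, we have
\begin{equation}\label{trap2}
U(x_N-C\e R^{1+\alpha})\le u_k\le U(x_N+C\e R^{1+\alpha})\quad\text{in }B_R,\quad 1\le R\le2^k .
\end{equation}
Also, $\int_{|x|>2^k}(u_k+U(x_N))|x|^{-N-2s}\le Cr_k^{2s-\ga}=o(\e)$. Define
\begin{equation}\label{phi}
\psi_k=\frac{u_k-U(x_N)}\e,\qquad \phi_k=\frac{(u_k/A)^{1/\ga}-x_N}\e .
\end{equation}

\emph{Step 1: the linearized equation.} By \eqref{slab} and \eqref{trap2},
\[
\int_{B_R\cap\{|x_N|\le t\}}|\psi_k|\le CR^{N+\alpha}(t+\e R^{1+\alpha})^\ga,\qquad 1\le R\le 2^k .
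\]
As $\alpha+\ga<2s$, the norms $\|\psi_k\|_*$ are bounded, and no mass concentrates at infinity or on $\partial\Hp$. In $\Hp$, both $\psi_k$ and $\fl\psi_k=(u_k^{-\delta}-U^{-\delta})/\e$ are locally bounded. So, along a subsequence, $\phi_k\to\phi$ locally uniformly in $\Hp$, and $\psi_k\to\psi=U'(x_N)\phi\mathbf 1_{\Hp}$ in $\|\cdot\|_*$. The limit is smooth in $\Hp$ and solves $\fl\psi+\kappa x_N^{-2s}\psi=0$ there. Since $\cc(\ga-1)=-\kappa$, this means that
\[
\A\phi(x):=\PV\int_\Hp(\phi(x)-\phi(y))\,y_N^{\ga-1}K(x-y)\,dy=0\quad\text{in }\Hp .
\]
Moreover, $|\phi|\le C(1+|x|)^{1+\alpha}$.

Let $\phi_*(x)$ be the lower limit of $\phi_k(y)$ as $k\to\infty$ and $y\to x$. Let $\phi^*(x)$ be the upper limit, taken only over $y\in\overline{\{u_k>0\}}$. On $\overline\Hp$ these functions are finite, respectively lower and upper semicontinuous, and $\phi_*\le\phi^*$. Both equal $\phi$ in $\Hp$. For $x_N<0$ we have $\phi_*=+\infty$.

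\emph{Step 2: the boundary condition.} Let $\tau=1+\mu-\ga\in(\sigma,2)$. We claim that $\phi_*$ cannot be touched from below at a point $(z,0)$ by
\begin{equation}\label{q}
q(x)=a+\xi\cdot(x'-z)-L|x'-z|^2+b(x_N)_+^\tau,\qquad L,b>0 .
\end{equation}
Likewise, $\phi^*$ cannot be touched from above there by $-q$.

To simplify the notation, take $z=0$. After increasing $L$ and decreasing $b$, the contact is strict in some $\overline{B_r}$. Let $\rho_k$ be the signed distance to the sphere through $0$ of radius $1/(2L\e)$ with inner normal parallel to $(\e\xi,1)$, and let $f=f_{\ga b\e}$. On bounded sets,
\[
\rho_k=x_N+\e(\xi\cdot x'-L|x'|^2)+O(\e^2),\qquad (f(t)/A)^{1/\ga}=t_++b\e t_+^\tau+O(\e^2).
\]
Thus $T_k=f^{-1}(u_k)-\rho_k$ satisfies $T_k/\e=\phi_k-q+a+o(1)$ uniformly in $\overline{B_r}$. Along a subsequence, $T_k$ attains its minimum $t_k=\e(a+o(1))$ over $\overline{B_r}$ at points $x_k\to0$. So $u_k\ge f(\rho_k+t_k)$ in $B_r$, with equality at $x_k$, and $d_k:=\rho_k(x_k)+t_k\ge0$ tends to $0$.

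The case $d_k=0$ is excluded by the definition of viscosity solution. Hence the equation holds at $x_k$. If $\ell_k$ is the tangent function of $\rho_k+t_k$ at $x_k$, the equation gives
\begin{equation}\label{key}
\begin{split}
0\le{}&\big(\fl f-f^{-\delta}\big)(d_k)+\int_{B_r}|f(\ell_k)-f(\rho_k+t_k)|K(x_k-y)\,dy\\
&+\int_{B_r^c}(f(\ell_k)-u_k)K(x_k-y)\,dy .
\end{split}
\end{equation}
The first term is at most $-c\e d_k^{\mu-2s}$ by \eqref{fb}. The second is at most $C\e d_k^{\bmu-2s}$ by Lemma~\ref{geo}. Since $|\ell_k-y_N|\le C\e(1+|y|)$, the third is at most $C_r\e$, by \eqref{slab} and the bound on $\|\psi_k\|_*$. As $\mu<\bmu<2s$ and $d_k\to0$, this is a contradiction.

For $\phi^*$, use $f_{-\ga b\e}$ and the exterior of a ball, and maximize $T_k$ over $\overline{\{u_k>0\}}\cap\overline{B_r}$. All the inequalities are reversed.

\emph{Step 3: $\phi_*=\phi^*$ on $\partial\Hp$.} Let $h=1-8|x|^2+x_N^\tau$ in $\overline{B_1^+}$, and $h=0$ elsewhere. Then $h\le-1/2$ for $1/2\le|x|\le1$. By \eqref{c}, $\A x_N^\tau=-\kappa_0x_N^{\mu-2s}$ and $\A x_N=O(x_N^{\ga-2s})$. By symmetry, $\A x_i=0$ for $i<N$. Expanding $|y|^2$ about $x$, we find in $B_{1/2}^+$ that
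\[
\A h\le-\kappa_0x_N^{\mu-2s}+Cx_N^{\ga+1-2s}+C\int_{B_1^+}|x-y|^{2-N-2s}y_N^{\ga-1}dy+C .
\]
A dyadic decomposition bounds the integral by $Cx_N^{\bmu-2s}$. Hence $\A h\le C$ in $B_{1/2}^+$.

Suppose that $m_-=\phi_*<\phi^*=m_+$ at a boundary point, which we take as origin. The two cases being symmetric, we may assume that $\phi(r\,\cdot)\ge(m_-+m_+)/2$ on half of $B_1^+$ for a sequence $r\to0$. Put $z_r=\phi_*(r\,\cdot)-m_-$. Its negative part tends to $0$ locally uniformly and is bounded by $C(1+|x|)^{1+\alpha}$.

Fix a small $c>0$. The minimum of $z_r-ch$ over $\overline{B_1^+}$ is at most $-c$. For small $r$ it is therefore attained at some $x_r\in B_{1/2}$. Since $x_N^\tau-8x_N^2\ge x_N^\tau/2$ near $\partial\Hp$, Step 2 shows that $x_r\in\Hp$. Then
\[
0=\A z_r(x_r)\le Cc-c_1\int_{B_1^+}(z_r-ch)\,y_N^{\ga-1}dy+o(1)\le Cc-c_2(m_+-m_-)+o(1),
\]
with $c_1,c_2>0$ independent of $c$. This is false for small $c$. So $\phi$ is continuous on $\overline\Hp$. Call its trace $g$.

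\emph{Step 4: the Poisson kernel.} The function $w=(x_N)_+^\nu$ solves $\fl w+\kappa x_N^{-2s}w=0$ in $\Hp$. The Kelvin transform $w^*(x)=|x|^{2s-N}w(x/|x|^2)$ satisfies $\fl w^*(x)=|x|^{-N-2s}(\fl w)(x/|x|^2)$, so it solves the same equation. Dividing $w^*$ by $x_N^{\ga-1}$, we see that
\[
\Po(x)=c\,x_N^\sigma|x|^{1-N-\sigma}
\]
satisfies $\A\Po=0$. Choose $c$ so that $\int\Po(z,1)\,dz=1$, and write $\Po g(x)=\int\Po(x'-z,x_N)g(z)\,dz$. If $g$ is continuous and grows like a power less than $\sigma$, then $\Po g$ has trace $g$ and the same growth, and $\A\Po g=0$ by Fubini's theorem.

Take $\alpha<\alpha'<\sigma-1$ and $H=\Po(1+|z|^{1+\alpha'})\ge c(1+|x|)^{1+\alpha'}$. For $\eta>0$, the functions $\pm(\phi-\Po g)-\eta H$ are negative on $\partial\Hp$ and near infinity. They are annihilated by $\A$, so they have no positive maximum. Hence $\phi=\Po g$.

\emph{Step 5: conclusion.} Let $\tilde g\le g$ be $C^2$ near $z$, equal to $g$ at $z$, and equal to $g$ outside a small ball. Uniformly for $x'$ near $z$,
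\begin{equation}\label{dtn}
t^{-\sigma}\big(\Po\tilde g(x',t)-\tilde g(x')\big)\to c\,\PV\int_{\R^{N-1}}\frac{\tilde g(y)-\tilde g(x')}{|y-x'|^{N-1+\sigma}}\,dy\qquad(t\to0).
\end{equation}
If this limit were positive at $z$, then $\phi\ge\tilde g(x')+bx_N^\sigma\ge\tilde g(x')+bx_N^\tau$ near $(z,0)$ for some $b>0$. This contradicts Step 2. The same argument applies from above. So $g$ is a viscosity solution of $(-\Delta)^{\sigma/2}g=0$ in $\R^{N-1}$, with growth of order $1+\alpha<\sigma$. Such a function is smooth \cite{FR}, and affine by Liouville's theorem \cite{Fall}. As $\phi_k(0)=0$, we get $\phi_*=\phi^*=\xi\cdot x'$ on $\overline\Hp$. This says that
\[
U(x_N+\e\xi\cdot x'-o(\e))\le u_k\le U(x_N+\e\xi\cdot x'+o(\e))\quad\text{in }B_1 .
\]
So \eqref{trap} holds for $j=k+1$, with $\omega_{k+1}$ parallel to $(\e\xi,1)$. This is a contradiction.
\end{proof}

\begin{coro}\label{flat}
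There is $\e_0>0$ with the following property. Let $u$ be a viscosity solution in $B_2$ with $\|u\|_*\le M$ and $U(x_N-\e_0)\le u\le U(x_N+\e_0)$ in $B_2$. Then in $B_{1/2}$ the set $\{u>0\}$ lies above a $C^{1,\alpha}$ graph which coincides with $F(u)$, and $u=Ad^\ga(1+O(d^\alpha))$. All blow-ups at points of this graph are half-space solutions.
\end{coro}

\begin{proof}
Let $2\e_0\le r_k^{1+\alpha}$ with $k$ large. At each $x_0\in F(u)\cap B_1$, \eqref{trap} holds for $j\le k$ with $\omega_j=e_N$. By Proposition~\ref{imp} it holds for all $j$. The vectors $\omega_j$ converge to some $\omega(x_0)$ with $|\omega(x_0)-e_N|\le Cr_k^\alpha$. Thus $u$ lies between the two functions $U((x-x_0)\cdot\omega(x_0)\pm C|x-x_0|^{1+\alpha})$. Comparing these bounds at two points shows that $\omega$ is $C^\alpha$, and all the assertions follow.
\end{proof}

\section{Partial regularity of the free boundary}\label{S5}
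Let $V$ be the extension of a minimizer $u$ to $\R^{N+1}_+$ given by \cite{CS}. Let $dm=d_sy^{1-2s}dx\,dy$, and denote by $dm'$ the corresponding measure on half-spheres. The constant $d_s$ is chosen so that
\[
\int\nabla V\cdot\nabla Z\,dm=\langle u,Z(\cdot,0)\rangle,\qquad \int|\nabla Z|^2dm\ge\|Z(\cdot,0)\|^2
\]
for $Z$ compactly supported over $\Omega$. Let $\mathcal B_r$ and $S_r$ be the upper half-ball and half-sphere centred at $(x_0,0)$. It follows that $V$ minimizes
\[
I(r)=\frac12\int_{\mathcal B_r}|\nabla V|^2dm+\int_{B_r(x_0)}W(V(\cdot,0))
\]
among nonnegative functions with the same values on $S_r$. With $p=N+2\ga-2s$, define the Weiss energy (see \cite{Weiss})
\[
\Phi_u(x_0,r)=r^{-p}I(r)-\frac\ga2r^{-p-1}\int_{S_r}V^2dm' .
\]
It is continuous in $x_0$. By Lemma~\ref{comp}, it converges along convergent admissible sequences.

\begin{lemm}\label{weiss}
$\Phi_u(x_0,\cdot)$ is nondecreasing, and every blow-up is $\ga$-homogeneous. For a homogeneous entire minimizer,
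\begin{equation}\label{cone}
\Phi_u(0,r)=\frac{\delta+1}2\int_{B_1}W(u).
\end{equation}
\end{lemm}

\begin{proof}
Comparison with the $\ga$-homogeneous extension of $V|_{S_r}$ gives, for almost every $r$,
\[
I'(r)-\frac prI(r)\ge\frac12\int_{S_r}\big(V_r^2-\ga^2V^2/r^2\big)dm' .
\]
Hence $\partial_r\Phi_u\ge\frac12r^{-p}\int_{S_r}(V_r-\ga V/r)^2dm'$. For a blow-up at $x_0$, the energy $\Phi(0,\cdot)$ is constantly equal to $\Phi_u(x_0,0^+)$, so the blow-up is homogeneous.

The variations $(1+t\eta)V$ give $\int\nabla V\cdot\nabla(\eta V)\,dm=(\delta-1)\int\eta W(u)$. If $V$ is homogeneous, let $\eta$ tend to $\mathbf 1_{\mathcal B_1}$ through radial functions. This yields \eqref{cone}.
\end{proof}

We set $\Theta_0=\frac{\delta+1}2\int_{B_1}W(U(x_N))\,dx>0$.

\begin{lemm}\label{ball}
If $\{u>0\}$ contains a ball with $x_0\in F(u)$ on its boundary, then $x_0\in\Reg(u)$. Consequently, $\Phi_u(x,r)\ge\Theta_0$ for all $x\in F(u)$ and $B_r(x)\Subset\Omega$.
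\end{lemm}

\begin{proof}
Let $v$ be a blow-up at $x_0$. After a rotation, \eqref{nd} gives $a:=\inf_\Hp v/x_N^\ga>0$. Translate and rescale $v$ so that the points of a minimizing sequence move to $e_N$. By Lemma~\ref{comp}, we obtain an entire minimizer $\bar v\ge a(x_N)_+^\ga$ with equality at $e_N$. Its equation at $e_N$ gives $a^{-\delta}\le a\cc(\ga)$, that is, $a\ge A$.

So $w=v-U(x_N)\ge0$. By convexity of $t^{-\delta}$, we have $\fl w+\kappa x_N^{-2s}w\ge0$ in $\Hp$. If $w\not\equiv0$, then $w>0$ in $\Hp$. Lemma~\ref{hopf}, applied in $B_1(e_N)$, then gives $v\ge A\rho_+^\ga+c\rho_+^\nu$ with $\rho=1-|x-e_N|$. This contradicts Proposition~\ref{visc} at $0$. Hence $v=U(x_N)$.

Such points $x_0$ are dense in $F(u)$: take a zero of $u$ nearest to a point where $u>0$. At these points $\Phi_u(x_0,r)\ge\Phi_u(x_0,0^+)=\Theta_0$. We conclude by continuity.
\end{proof}

\begin{lemm}\label{stab}
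Let $u_k\to u$ be admissible, and let $x_k\in F(u_k)$ converge to $x$. Then $x\in F(u)$. If $u=U(x_N)$, then for every $\e_0>0$ and large $k$ we have $U(x_N-\e_0)\le u_k\le U(x_N+\e_0)$ in $B_2$. If $x_k\in\Sing(u_k)$ for all $k$, then $x\in\Sing(u)$.
\end{lemm}

\begin{proof}
We have $u(x)=0$, and $\Phi_u(x,0^+)\ge\Theta_0$ by Lemma~\ref{ball}. If $u$ vanished near $x$, its rescalings at $x$ would tend to $0$, and so $\Phi_u(x,0^+)=0$. Thus $x\in F(u)$.

If $u=U(x_N)$, it follows that $F(u_k)$ eventually misses $B_3\cap\{x_N<-\e_0/2\}$. By \eqref{nd}, $u_k$ cannot be positive throughout this connected set, so it vanishes there. The required bounds now follow from uniform convergence.

Finally, if $x\in\Reg(u)$, a diagonal sequence of rescalings of $u_k$ at $x_k$ is admissible and converges to a half-space solution. Corollary~\ref{flat} then gives $x_k\in\Reg(u_k)$ for some $k$.
\end{proof}

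A \emph{cone} will mean a nonzero $\ga$-homogeneous entire minimizer.

\begin{lemm}\label{fed}
Suppose that all cones in dimensions $2,\dots,n$ are half-space solutions. Then $\Sing(u)$ is empty if $N\le n$, discrete if $N=n+1$, and of dimension at most $N-n-1$ if $N>n+1$.
\end{lemm}

\begin{proof}
Blow-ups are cones, singular points persist under limits, and a blow-up of a cone at a point $x_0\ne0$ is constant in the direction $x_0$. Federer's dimension reduction \cite[Chapter 11]{Giusti} gives the result once we check one more fact: if $u(x)=\bar u(x')$ is an entire minimizer, then so is $\bar u$ in $\R^{N-1}$.

Let $\bar v=\bar u+\varphi\ge0$ be a competitor of finite energy in a ball $B'\subset\R^{N-1}$. Let $\eta(x_N)$ equal $1$ on $[-R,R]$, vanish outside $[-R-1,R+1]$, and be linear in between. Put $E=B'\times\{R<|x_N|<R+1\}$, and compare $u$ with $u+\eta\varphi+b_E$. The quantities in \eqref{bump}, and also $\langle u,b_E\rangle$, are bounded uniformly in $R$. Next, $\langle u,\eta\varphi\rangle=(2R+1)\langle\bar u,\varphi\rangle$. Since $|\xi|^{2s}\le|\xi'|^{2s}+|\xi_N|^{2s}$, we have $\|\eta\varphi\|^2\le2R\|\varphi\|^2+o(R)$. In particular, $\langle\eta\varphi,b_E\rangle=O(\sqrt R)$. Minimality gives $0\le2R\,(J_{B'}(\bar v)-J_{B'}(\bar u))+o(R)$, as required.
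\end{proof}

\noindent{\bf Proof of Theorem~\ref{T2}.}
Assertion i) follows from Lemma~\ref{reg} and from the fact that blow-ups are nonzero and homogeneous. Assertion ii) follows from Corollary~\ref{flat} and Lemmas~\ref{ball} and~\ref{stab}. For iii), it remains to classify cones $u$ in $\R^2$. We use the method of \cite{SV}, in the form given in \cite{CSV}.

Fix $e\in\R^2$, and $\eta\in C_c^\infty(B_1)$ equal to $1$ in $B_{1/2}$. For large $R$, let $\Psi_\pm(x)=x\pm\eta(x/R)e$ and $u^\pm=u\circ\Psi_\pm^{-1}$. Write $J=J_{B_R}$, and change variables in $J(u^\pm)$. The Jacobians are $1\pm R^{-1}(e\cdot\nabla\eta)(x/R)$, so the two potential terms add up to $2\int W(u)$. The two transformed kernels add up to $(2+O(R^{-2}))K$. Thus
\[
J(u^+)+J(u^-)-2J(u)\le CR^{-2}\E_{B_R}(u)=CR^{2\ga-2s}.
\]
With $w=u-u^+$, we also have
\[
J(\min\{u,u^+\})+J(\max\{u,u^+\})=J(u)+J(u^+)-\iint w_+(x)w_-(y)K(x-y)\,dx\,dy .
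\]
By minimality, the last integral is at most $CR^{2\ga-2s}$, which tends to $0$. Hence $u-u(\cdot-e)$ does not change sign, for any $e$.

On each circle $|e|=t$, the two closed sets where this difference is nonnegative or nonpositive are opposite to each other and cover the circle. So they meet, and $u$ has a period of length $t$. Letting $t\to0$, we see that $u$ is constant in some direction. Thus $u=a(x\cdot\omega)_+^\ga+b(x\cdot\omega)_-^\ga$. The sign property with $e=\omega$ forces $ab=0$, and the equation then shows that $u$ is a half-space solution. Lemma~\ref{fed} with $n=2$ completes the proof.\qed

\section{Large exponents and nonlocal minimal cones}\label{S6}
\noindent{\bf Proof of Theorem~\ref{T3}.}
By Lemma~\ref{fed}, it suffices to fix $2\le N\le n$, to take cones $u=u_k$ with $\delta=\delta_k\to\infty$, and to show that some $u_k$ is a half-space solution. We pass to subsequences freely, and constants do not depend on $k$. We have $\ga\to0$, $A\to1$, and
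\[
\Theta_0\to\frac{\cc(0)}2\int_{B_1^+}x_N^{-2s}dx>0 .
\]
We choose $\mu=2s-\ga/2$, which is allowed for large $k$. By \eqref{c}, $\ga\kappa_0\to2s\,\cc(0)>0$. Since $s<1/2$, we may cut off bounded competitors sharply along spheres.

\emph{Step 1: $m:=\max_{\partial B_1}u\le1+o(1)$.} Suppose that $m\ge1+2\theta$ with $\theta>0$ fixed. The function $m|x|^\ga$ touches $u$ from above on $\partial B_1$, where $\fl|x|^\ga=O(\ga)$. The equation at the contact point gives
\[
\int_{B_1}(|y|^\ga-u/m)\,dy\le C(m^{-\delta-1}+\ga)\to0 .
\]
Hence the bounded functions $w=(1+\theta-u)_+$ tend to $0$ in $L^1(B_1)$. Compare $u$ with $u+w\mathbf 1_{B_1}$. Since $\D u\,\D w\le-(\D w)^2$, we get
\[
\frac14\iint_{B_1\times B_1}(\D w)^2K\le|B_1|W(1+\theta)+C\int_{B_1}w\,(1-|x|)^{-2s}\to0 .
\]
Now let $\zeta=\min\{u,w/\theta\}$. Then $\D u\,\D\zeta\le(\D w)^2$, and $\zeta=u$ where $u\le1$. The variation $u+t\zeta\mathbf 1_{B_1}$, $t\downarrow0$, yields
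\[
\int_{B_1\cap\{0<u\le1\}}u^{1-\delta}\le\langle u,\zeta\mathbf 1_{B_1}\rangle\le o(1).
\]
The integral of $u^{1-\delta}$ over $B_1\cap\{u>1\}$ also tends to $0$, because $w\to0$. By \eqref{cone}, $\Phi_u(0,1)\to0$. This contradicts Lemma~\ref{ball}.

\emph{Step 2: the limit cone.} Comparison with $u\mathbf 1_{B_r^c}$ gives $J_{B_r}(u)\le C_r$. So $u$ converges almost everywhere, and the limit is at most $1$. Since $W\to\infty$ locally uniformly on $(0,1)$, the limit is $\mathbf 1_E$, where $E$ is invariant under dilations. Let $E'=E$ outside $B_r$. Compare $u$ with the function equal to $\mathbf 1_{E'}$ in $B_r$ and to $u$ outside. As $W(1)\to0$, dominated convergence gives
\[
\limsup J_{B_r}(u)\le\E_{B_r}(\mathbf 1_{E'}).
\]
So $E$ minimizes the $2s$-perimeter. Taking $E'=E$, we find $\E_{B_r}(u-\mathbf 1_E)\to0$ and $\int_{B_r}W(u)\to0$.

Therefore, if $x_k\to x$, then $\Phi_u(x_k,r)\to\frac12r^{2s-N}\int_{\mathcal B_r}|\nabla V_E|^2dm$, where $V_E$ is the extension of $\mathbf 1_E$. This is $O(r^{4s})$ when $\mathbf 1_E$ is constant near $x$. By Lemma~\ref{ball}, no such $x$ is a limit of free boundary points. Since $0\in F(u)$, the set $E$ is nontrivial, so $E=\Hp$ after a rotation. Fix $\eta\in(0,1/4)$. For large $k$, the sets $B_4\cap\{\pm x_N>\eta\}$ miss $F(u)$. By \eqref{nd}, $u$ vanishes on the lower one, and it is positive on the upper one.

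\emph{Step 3: flatness.} We claim that, for large $k$,
\begin{equation}\label{fl}
U(x_N-3\eta)\le u\le U(x_N+3\eta)\quad\text{in }\overline{B_1}.
\end{equation}
Let $v=U(x_N+2\eta)$. By Steps 1 and 2, $\lambda:=\sup_{B_3}(u-v)_+\to0$ and $\|(u-v)_+\|_*\to0$. Suppose that the upper bound fails at $x_0$. Then $(u-v)(x_0)\ge c\eta\ga$. Let $\bar x$ maximize $u-v-\lambda|x-x_0|^2$ over $\overline{B_3}$. Then $|\bar x-x_0|<1$, and at $\bar x$ we have $u>v>0$ and
\[
u^{-\delta}-v^{-\delta}=\fl(u-v)\ge-o(1).
\]
Since $v^{-\delta}\ge c$ there, $u(\bar x)\le(1+o(1))^{1/\delta}v(\bar x)=v(\bar x)+o(\ga)$. This contradicts $(u-v)(\bar x)\ge(u-v)(x_0)$. The lower bound follows in the same way from $U(x_N-2\eta)-u$, whose positive part tends to $0$ uniformly in $B_3$ by \eqref{nd}.

Let $\e=\e_k$ be the least number such that $u$ lies between the functions $U(x\cdot\omega\pm\e|x|)$ for some unit vector $\omega$. By \eqref{fl} and homogeneity, $\e\to0$. Suppose that $\e>0$ for all $k$, and rotate so that $\omega=e_N$. Define $\psi_k,\phi_k$ by \eqref{phi}, and $\phi_*,\phi^*$ as before. Let $g_*,g^*$ be the restrictions of $\phi_*,\phi^*$ to $\partial\Hp$. We shall show that $\phi_*=\phi^*=\xi\cdot x'$ on $\overline\Hp$. As in Step 5 of Section~\ref{S4}, this allows us to replace $\e$ by $o(\e)$, which is a contradiction.

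\emph{Step 4: the linearization in $\Hp$.} For each constant $a$, the functions $(U(x_N+\e a)-U(x_N))/\e$ converge weakly to $a$ times the surface measure of $\partial\Hp$. Hence $\psi_k$ converges weakly to a measure $\bar g\,dx'$ on $\partial\Hp$, with $g_*\le\bar g\le g^*$. The tails are controlled uniformly, since $\int_{B_R}|\psi_k|\le CR^{N+\ga}$ for $R\ge1$ by \eqref{slab}. Locally uniformly in $\Hp$,
\[
\psi_k=\ga\,(\phi_k/x_N+o(1)),\qquad \fl\psi_k=-2s\,\cc(0)\,x_N^{-1-2s}\phi_k+o(1).
\]
Fix $B_{2r}(x_0)\Subset\Hp$. Let $\bar x$ maximize $\psi_k-L\ga|x-x_0|^2$ over this ball, with $L$ a constant so large that $\bar x\in B_r(x_0)$. The ball contributes at least $-C_r\ga$ to $\fl\psi_k(\bar x)$. Its complement contributes $-\int\bar g(z)K(\bar x-(z,0))\,dz+o(1)$. Now $\int K(x-(z,0))\,dz=2s\,\cc(0)x_N^{-1-2s}$. So $\phi_k(\bar x)\le\Po\bar g(\bar x)+o(1)$, where $\Po$ is the Poisson kernel with $\sigma=1+2s$. Since $\psi_k(x_0)\le\psi_k(\bar x)$,
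\[
\phi_k(x_0)/(x_0)_N\le\sup_{B_r(x_0)}\big(\Po\bar g/x_N\big)+o(1),
\]
locally uniformly in $x_0$. The lower bound is symmetric. Letting $r\to0$, we get $\phi_*=\phi^*=\Po\bar g$ in $\Hp$.

\emph{Step 5: the equation on $\partial\Hp$.} Suppose that a paraboloid $\pi(y)=a+\xi\cdot(y-z)-L|y-z|^2$ touches $g_*$ from below at $z$. We claim that
\begin{equation}\label{I}
\mathcal I:=\lim_{r\to0}\int_{|y-z|>r}\frac{\bar g(y)-g_*(z)}{|y-z|^{N+2s}}\,dy\le0 .
\end{equation}
The limit exists in $(-\infty,+\infty]$, because $\bar g\ge\pi$ near $z$. Take $z=0$ to simplify the notation, and suppose that $\mathcal I>0$. Apply \eqref{dtn} to the function equal to $\pi$ in a small ball and to $\bar g$ outside. This gives $\phi_*\ge\pi(x')+b_0x_N^\sigma$ near $0$ in $\overline\Hp$, for some $b_0>0$.

For $0<b<b_0$ and small $r$, we repeat Step 2 of Section~\ref{S4} with $L+1$ in place of $L$. The expansions there are uniform in $k$, and $\tau\to\sigma$. So we again arrive at \eqref{key}. Its first term is nonpositive by \eqref{fb}, since $\kappa_0\ge c/\ga$ while the error term is $O(\e/\ga)$. Its second term is at most $C\e(L+1)r^{1-2s}$, by the last assertion of Lemma~\ref{geo}. In the third term, write $f(\ell_k)=U(\ell_k)+A\ga b\e(\ell_k)_+^\mu$. The last summand contributes at most $Cb\e$, because $2s-\mu=\ga/2$. Also, $\ell_k=y_N+\e(a+\xi\cdot y')+o(\e)(1+|y|)$. Dividing \eqref{key} by $\e$ and letting $k\to\infty$, we obtain
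\[
c_{N,s}\int_{|y|>r}\frac{\bar g(y)-a}{|y|^{N+2s}}\,dy\le C(L+1)r^{1-2s}+Cb .
\]
Letting $r,b\to0$ gives $\mathcal I\le0$, a contradiction. This proves \eqref{I}. Symmetrically, the opposite inequality holds wherever a paraboloid touches $g^*$ from above.

Suppose now that $m_-=g_*<g^*=m_+$ at some point, which we take as origin. By symmetry, we may assume that $\bar g(r\,\cdot)\ge(m_-+m_+)/2$ on half of the unit ball of $\R^{N-1}$, for a sequence $r\to0$. Fix a small $c>0$, and minimize $g_*(ry)+c|y|^2$ over the closed unit ball. The minimum is at most $m_-$. By lower semicontinuity, it is attained at points $y_r\to0$, and $(g_*(r\,\cdot)-m_-)_-\to0$ locally uniformly, with at most linear growth. At $z=ry_r$ we therefore have
\[
r^{1+2s}\mathcal I\ge c_1(m_+-m_-)-Cc-o(1),
\]
with $c_1>0$ independent of $c$. This is positive for small $c$, against \eqref{I}.

Thus $g_*=g^*=\bar g$. By \eqref{I} and its counterpart, $\bar g$ is a viscosity solution of $(-\Delta)^{1/2+s}\bar g=0$ with $|\bar g(y)|\le|y|$. Hence $\bar g=\xi\cdot x'$ for some $\xi$, and $\phi_*=\phi^*=\xi\cdot x'$ on $\overline\Hp$. This completes the proof.\qed

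\appendix
\section{}
\noindent{\bf Proof of Lemma~\ref{geo}.}
In $B_{t/2}(x)$, both $\rho$ and $\ell$ lie in $[t/2,3t/2]$. So $|\rho^\lambda-\ell^\lambda|\le C\e t^{\lambda-1}|y-x|^2$ there, and this ball contributes at most $C\e t^{\lambda+1-2s}$. Now let $R=2^jt$, with $j\ge0$ and $R\le2r$. In $B_R(x)\cap B_r(x)$ we have $|\ell|\le2R$ and $|\rho-\ell|\le h:=\min\{\e R^2,2R\}$. By \eqref{slab}, the annulus $R/2\le|y-x|<R$ contributes at most $C\e R^{\lambda+1-2s}$. Since $\lambda+1>\bmu$ and $\bmu<2s$, the sum over $j$ is at most $C\e t^{\bmu-2s}$. If $s<1/2$, it is also at most $C(N,s)\e r^{1-2s}$.\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{ham}.}
Integrating the truncated kernel in the tangential variables gives
\[
\Lambda_\eta f(t)=\int_0^\infty\big(2f(t)-f(t+z)-f(t-z)\big)k_\eta(z)\,dz,
\]
where $k_\eta\ge0$ is bounded and increases to $c_{1,s}z^{-1-2s}$ as $\eta\downarrow0$. For fixed $z>0$, an integration by parts yields
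\begin{align*}
-\int_0^tf'(p)\big(2f(p)-f(p+z)-f(p-z)\big)dp&=\int_{t-z}^tf'(p)\big(f(p+z)-f(t)\big)dp\\
&=\iint_{0<p<t<q<p+z}f'(p)f'(q)\,dp\,dq .
\end{align*}
Consequently,
\[
G_\eta(t)=\iint_{0<p<t<q}f'(p)f'(q)\Big(\int_{q-p}^\infty k_\eta\Big)dp\,dq .
\]
For $\lambda,\lambda'\in\{\ga,\mu\}$, the integral $\iint_{0<p<t<q}p^{\lambda-1}q^{\lambda'-1}(q-p)^{-2s}$ is finite, because $\mu<2s<2$. By scaling, it is a multiple of $t^{\lambda+\lambda'-2s}$. This gives the bound on $G_\eta$ and, by dominated convergence, the form of $G$. Finally, $\Lambda_\eta f\to\fl f$ locally uniformly in $(0,\infty)$, so $G'=-f'\fl f$.\qed

\end{document}
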